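\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\wt}{\widetilde}

\title[A short proof of the isoperimetric inequality]{A Short Proof of the Isoperimetric Inequality for the Invariant Symplectic Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
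F.~Ziltener proved a sharp isoperimetric inequality for the invariant symplectic action associated to a Hamiltonian action of a compact connected Lie group. This note gives a short proof of it. Near a free orbit the invariant action is the integral of a single invariant one-form, and in a slice orthogonal to the orbit the inequality reduces to Wirtinger's. No holonomy estimate is needed. The same one-form gives the energy action identity, and with it Ziltener's optimal decay theorem for vortices on the half-cylinder.
\end{abstract}

\maketitle
\tableofcontents

\section{Motivation and main results}\label{sec:main}

Let $\G$ be a compact connected Lie group acting on a symplectic manifold $(M,\om)$ without boundary, and let $L_x:\g\to T_xM$ be the infinitesimal action. We identify the Lie algebra $\g$ with its dual by an invariant inner product. The action is assumed to have an equivariant moment map $\mu:M\to\g$, so that
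\[
\om(L\xi,\cdot)=d\lan\mu,\xi\ran,\qquad \forall\,\xi\in\g .
\]
We fix an invariant $\om$-compatible almost complex structure $J$ and give $M$ the metric $\om(\cdot,J\cdot)$. For $X\subseteq M$ let $\iota_X$ be the infimum of the injectivity radius over $X$, and put
\[
m_X:=\inf\big\{|L_x\xi|\ \big|\ x\in X,\ |\xi|=1\big\}.
\]
(For trivial $\G$ all terms involving $\g$ are to be omitted.) Let $M^*$ be the set of points with trivial stabilizer. Loops are smooth maps on $S^1=\R/\Z$. We write $\ell(x)$ for the length of a loop $x$ and, if $x$ lies in $M^*$, we write $\bar\ell(\G x)$ for the length of its projection to the Riemannian quotient $M^*/\G$. A loop with $\ell(x)<2\iota_{x(S^1)}$ has an ordinary symplectic action $\A(x)$, recalled in Section \ref{subsec:back}. The following notions are those of \cite{Zi2}.

\begin{defi}\label{defi:action}
A loop $x$ in $M$ is \emph{admissible} if there is a loop $g$ in $\G$ with $\ell(gx)<2\iota_{x(S^1)}$ such that the number
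\begin{equation}\label{eq:adm}
\A(\wt gx)-\int_0^1\big\lan\mu\circ x,\wt g^{-1}\dot{\wt g}\big\ran\,dt
\end{equation}
is the same for all loops $\wt g$ in $\G$ with $\ell(\wt gx)\le\ell(gx)$. For such $x,g$ and a loop $\xi$ in $\g$, the \emph{invariant action} is
\[
\A(x,\xi):=\A(gx)+\int_0^1\big\lan\mu\circ x,\xi-g^{-1}\dot g\big\ran\,dt .
\]
\end{defi}

Two choices of $g$ give the same value, as one sees by applying the condition for the one that makes $gx$ longer. The purpose of this note is to give a simple proof of the main theorem of \cite{Zi2}, which reads as follows.

\begin{thm}[Sharp isoperimetric inequality, Ziltener]\label{thm:isoperi}
Given a compact set $K\subseteq M^*$ and $c>\frac1{4\pi}$, one can find $\de>0$ such that every loop $x$ in $K$ with $\bar\ell(\G x)<\de$ is admissible and satisfies
\begin{equation}\label{eq:isoperi}
|\A(x,\xi)|\le c\,\|\dot x+L_x\xi\|_p^2+\frac{\pi}{m_K^2}\,\|\mu\circ x\|_{p'}^2
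\end{equation}
for all loops $\xi$ in $\g$ and all $p\in[1,2]$, where $p':=\frac p{p-1}$.
\end{thm}

Examples in \cite[Section 1]{Zi2} show that the constants $\frac1{4\pi}$ and $\pi/m_K^2$ cannot be lowered. The case of the trivial group is \cite[Theorem 4.4.1]{MS}. An equivariant inequality with $p=2$ and a non-sharp constant is due to Gaio and Salamon \cite[Lemma 11.3]{GS}.

The proof in \cite{Zi2} lifts $\G x$ horizontally, bounds the holonomy by curvature times squared length, and closes up the lift. It then applies the inequality of \cite{MS} and absorbs the cross terms caused by closing up. Admissibility is a separate argument, in which a gauge transformation is extended over a disk by taking its logarithm.

The proof below rests on two observations.
\begin{itemize}
\item Near a free orbit there is an invariant one-form $\beta$ with $d\beta=-\om$ and $\beta(L\xi)=\lan\mu,\xi\ran$. Stokes' theorem then gives both admissibility and the formula $\A(x,\xi)=\int_0^1\beta(\dot x+L_x\xi)\,dt$.
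\item There is no need for a horizontal lift. If we move $x$ into one fixed slice, orthogonal to the orbit at its centre, then the loop is closed from the start, and its velocity is almost orthogonal to the orbits at every point.
\end{itemize}
What remains is Wirtinger's inequality in a Euclidean space. We use no result of \cite{Zi2}, and we do not assume the inequality of \cite{MS}.

The ingredients are classical. The existence of $\beta$ expresses that the equivariant extension of $\om$ by the moment map \cite{AB} is exact on a tube around a free orbit, and the use of Wirtinger's inequality goes back to Hurwitz \cite{Hu}. The final application of the inequalities of H\"older, Young and Minkowski follows \cite{Zi2}. The closest later work that I know of is by Chen, Wang and Wang \cite{CWW}. They derive an isoperimetric type inequality from a normal form near $\mu^{-1}(0)$, obtained from the equivariant Darboux theorem, and they allow finite stabilizers. Theorem \ref{thm:isoperi} is not confined to a neighbourhood of $\mu^{-1}(0)$, and our proof needs no symplectic normal form. For other variants and applications see \cite{GOWZ}, \cite[Section 4]{TX}, \cite[Appendix A]{VX} and \cite{Zi3}.

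We also recover the application given in \cite{Zi2}. Let $a>0$, and let $\Si:=[0,\infty)\times\R/a\Z$ carry the complex coordinate $s+it$ and an area form $\om_\Si=\lam^2ds\wedge dt$. A \emph{vortex} \cite{CGS,Mu} on a principal $\G$-bundle $P\to\Si$ is a pair $w=(u,A)$ of an equivariant map $u:P\to M$ and a connection $A$, such that
\begin{equation}\label{eq:vort}
\bar\partial_{J,A}(u)=0,\qquad F_A+(\mu\circ u)\,\om_\Si=0 .
\end{equation}
Its energy is $\int_\Si e_w\,\om_\Si$, where $e_w:=\frac12\big(|d_Au|^2+|F_A|^2+|\mu\circ u|^2\big)$ is computed in the metric $\lam^2(ds^2+dt^2)$. We impose the following hypothesis.

\medskip\noindent
{\bf (H)} The set $K_r:=\{|\mu|\le r\}$ is compact for some $r>0$, and $\emptyset\ne\mu^{-1}(0)\subseteq M^*$.
\medskip

\noindent With $m:=m_{\mu^{-1}(0)}$ and $\Delta:=\partial_s^2+\partial_t^2$, the form $\om_\Si$ is called \emph{admissible} if
\begin{equation}\label{eq:lam}
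\lam\ge\frac{2\pi}{am},\qquad b_0:=\sup_\Si\big(|d(\lam^{-1})|^2+\Delta(\lam^{-2})\big)<2m^2 .
\end{equation}

\begin{thm}[Optimal decay, Ziltener]\label{thm:decay}
Suppose that {\rm (H)} and \eqref{eq:lam} hold. Let $w=(u,A)$ be a finite energy vortex on $\Si$ of class $W^{1,p}_{\mathrm{loc}}$, $p>2$, with $u(P)$ relatively compact. Then to each $\eps>0$ there corresponds a constant $C$ with
\[
e_w(s+it)\le C\lam^{-2}e^{(-\frac{4\pi}a+\eps)s},\qquad\forall\, s\ge1,\ t\in\R/a\Z .
\]
\end{thm}

Taking $a=2\pi$ and $\lam=Re^s$ with $R$ large, one obtains the bound $e_w(z)\le C|z|^{-4+\eps}$ at infinity for such vortices on $\C$. The proof of Theorem \ref{thm:decay} follows the scheme of \cite{GS,Zi2}. The simplification lies in the energy action identity, which becomes the derivative of the above formula for $\A$. The pointwise bound on the energy density is obtained as in those papers. We include its proof for completeness.

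\section{Invariant symplectic action}\label{sec:action}

\subsection{Background}\label{subsec:back}
We denote by $d$ the distance on $M$, by $B_r(x)$ the open metric balls, and by $\int_x\beta$ the integral of a one-form $\beta$ over a loop $x$. The ordinary action of a loop with $\ell(x)<2\iota_{x(S^1)}$ is
\[
\A(x):=-\int_\D u^*\om ,
\]
where $u:\D\to M$ is a smooth disk with boundary $x$ whose image has diameter less than $\iota_{x(S^1)}$. The choice of $u$ is immaterial, since all such disks lie in the geodesic ball of radius $\iota_{x(S^1)}$ about $x(0)$, on which $\om$ is exact. Recall that $\iota_K>0$ for compact $K$. We use matrix notation for $\G$. For paths $g$ in $\G$ and $x$ in $M$ we have
\begin{equation}\label{eq:leib}
\tfrac d{dt}(gx)=g\big(\dot x+L_x(g^{-1}\dot g)\big).
\end{equation}

\subsection{Key Lemma}\label{subsec:key}
For a point $q\in M^*$ let $N:=(\operatorname{im}L_q)^\perp\subseteq T_qM$, and let $\varphi$ be the restriction of $\exp_q$ to a neighbourhood of $0$ in $N$.

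\begin{lemma}[Key Lemma]\label{le:key}
Let $q\in M^*$ and $\theta>1$. There are an open ball $B\subseteq N$ about $0$, an invariant open set $U\subseteq M$, and a one-form $\beta$ on $U$, with the following properties.
\begin{enumerate}[(i)]
\item\label{key:tube} The map $F:\G\times B\to U$, $F(g,z):=g\varphi(z)$, is a diffeomorphism.
\item\label{key:metric} For all $z\in B$, $h\in N$ and $\eta\in\g$,
\[
\theta^{-2}\big(|h|^2+|L_q\eta|^2\big)\le\big|d\varphi(z)h+L_{\varphi(z)}\eta\big|^2\le\theta^2\big(|h|^2+|L_q\eta|^2\big).
\]
\item\label{key:beta} The form $\beta$ is invariant, $d\beta=-\om$, and $\beta(L\xi)=\lan\mu,\xi\ran$ for all $\xi\in\g$.
\item\label{key:iso} Every loop $z$ in $B$ satisfies $\big|\int_{\varphi\circ z}\beta\big|\le\frac\theta{4\pi}\|\dot z\|_1^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The differential $dF(\one,0)(\eta,h)=L_q\eta+h$ is bijective. By equivariance, $F$ is a local diffeomorphism along the compact set $\G\times\{0\}$, on which it is injective. Hence \eqref{key:tube} holds for small $B$, with $U:=\G\varphi(B)$. At $z=0$, \eqref{key:metric} holds with $\theta=1$ by Pythagoras' theorem, so it holds for small $B$ by continuity.

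By the Poincar\'e lemma there is a one-form $\alpha$ on $B$ with $d\alpha=-\varphi^*\om$. We define $\beta$ by
\[
F^*\beta:=\alpha+\big\lan\mu\circ\varphi,g^{-1}dg\big\ran .
\]
Then $\beta$ is invariant and $\varphi^*\beta=\alpha$. The identity $\beta(L\xi)=\lan\mu,\xi\ran$ holds along $\varphi(B)$, hence on $U$ by equivariance of $\mu$. Since $\beta$ is invariant, Cartan's formula gives
\[
d\beta(L\xi,\cdot)=-d\big(\beta(L\xi)\big)=-d\lan\mu,\xi\ran=-\om(L\xi,\cdot).
\]
Thus $d\beta+\om$ is invariant, annihilates the orbit directions, and pulls back to zero under $\varphi$. By \eqref{key:tube} it vanishes, which gives \eqref{key:beta}.

Finally, $|(d\alpha)_0(h,h')|=|\om(h,h')|\le|h|\,|h'|$ for $h,h'\in N$. So \eqref{key:iso} follows, after shrinking $B$, from the Euclidean inequality in Appendix \ref{sec:euclid}. This proves Lemma \ref{le:key}.
\end{proof}

\subsection{Proof of the isoperimetric inequality}\label{subsec:proof}

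\begin{proof}[Proof of Theorem \ref{thm:isoperi}]
Fix $\theta\in(1,\sqrt2\,]$ with $\theta^3\le4\pi c$. For $q\in K$ take $B,U,\beta$ as in Lemma \ref{le:key}, and choose $\de_q>0$ with $2\de_q<\iota_K$ and $B_{2\de_q}(q)\subseteq U$. Finitely many of the balls $B_{\de_q}(q)$ cover $K$, and we let $\de$ be the least of their radii. It suffices to prove the assertion for loops $x$ in $K$ such that, for some $q\in K$,
\begin{equation}\label{eq:near}
d(x(0),q)<\de_q,\qquad\bar\ell(\G x)<\de_q .
\end{equation}

By \eqref{eq:near}, every orbit $\G x(t)$ meets $B_{2\de_q}(q)$, so $x$ lies in $U$. By \eqref{key:tube} we may write $x=ky$ and $y=\varphi\circ z$, with loops $k$ in $\G$ and $z$ in $B$. Given a loop $\xi$ in $\g$, put $\eta:=k^{-1}\xi k+k^{-1}\dot k$. Then \eqref{eq:leib} and \eqref{key:metric} give
\begin{equation}\label{eq:v}
v:=\dot x+L_x\xi=k\big(\dot y+L_y\eta\big),\qquad|\dot z|^2+|L_q\eta|^2\le\theta^2|v|^2 .
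\end{equation}

\begin{claim}\label{claim:formula}
The loop $x$ is admissible, and $\A(x,\xi)=\int_0^1\beta(\dot x+L_x\xi)\,dt$ for all $\xi$.
\end{claim}

\noindent{\bf Proof of Claim \ref{claim:formula}.}
Apply \eqref{eq:v} with the $\xi$ that makes $v$ orthogonal to the orbits. Together with \eqref{key:metric} this yields
\[
\ell(y)\le\theta\|\dot z\|_1\le\theta^2\,\bar\ell(\G x)<2\de_q .
\]
So there is a loop $g$ in $\G$ with $\ell(gx)<2\de_q$, namely $k^{-1}$. For \emph{every} such $g$, the loop $gx$ lies in the geodesic ball $g(0)B_{\de_q}(x(0))\subseteq U$, whose diameter is less than $\iota_K$. We fill $gx$ by a disk in this ball. Stokes' theorem, \eqref{eq:leib} and \eqref{key:beta} give
\[
\A(gx)=\int_{gx}\beta=\int_x\beta+\int_0^1\big\lan\mu\circ x,g^{-1}\dot g\big\ran\,dt .
\]
Hence the number \eqref{eq:adm} equals $\int_x\beta$ whenever $\ell(\wt gx)<2\de_q$. It follows that $x$ is admissible and that $\A(x,\xi)=\int_x\beta+\int_0^1\lan\mu\circ x,\xi\ran\,dt$. By \eqref{key:beta} this proves Claim \ref{claim:formula}.

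\medskip
By Claim \ref{claim:formula}, \eqref{eq:v} and \eqref{key:beta},
\[
\A(x,\xi)=\int_y\beta+\int_0^1\lan\mu\circ y,\eta\ran\,dt .
\]
We have $|\mu\circ y|=|\mu\circ x|$, and $|\eta|\le|L_q\eta|/m_K$ because $q\in K$. So \eqref{key:iso} and the inequalities of H\"older and Young give
\begin{align*}
|\A(x,\xi)|&\le\frac\theta{4\pi}\|\dot z\|_1^2+\frac1{m_K}\|L_q\eta\|_p\,\|\mu\circ x\|_{p'}\\
&\le\frac\theta{4\pi}\Big(\|\dot z\|_p^2+\|L_q\eta\|_p^2\Big)+\frac\pi{m_K^2}\|\mu\circ x\|_{p'}^2 .
\end{align*}
For the exponent $p/2\le1$ and non-negative functions, Minkowski's inequality holds in the reverse direction. With \eqref{eq:v} it gives
\[
\|\dot z\|_p^2+\|L_q\eta\|_p^2\le\big\||\dot z|^2+|L_q\eta|^2\big\|_{p/2}\le\theta^2\|v\|_p^2 .
\]
Since $\theta^3\le4\pi c$, inequality \eqref{eq:isoperi} follows. This proves Theorem \ref{thm:isoperi}.
\end{proof}

\section{Symplectic vortices}\label{sec:vort}

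This section is needed only for Theorem \ref{thm:decay}.

\subsection{Energy action identity and pointwise bound}\label{subsec:en}
Replacing $\lam(s,t)$ by $a\lam(as,at)$ preserves \eqref{eq:lam} and reduces matters to $a=1$, which we now assume. As $\G$ is connected, $P$ is trivial. We regard a smooth vortex as a map $u$ from $\Si$ to $M$ together with $A=\Phi\,ds+\Psi\,dt$, and we abbreviate $\mu\circ u$ and $L_u$ to $\mu$ and $L$. With
\[
v_s:=\partial_su+L\Phi,\qquad v_t:=\partial_tu+L\Psi,\qquad\kappa:=\partial_s\Psi-\partial_t\Phi+[\Phi,\Psi],
\]
the equations \eqref{eq:vort} and the energy density take the form
\begin{equation}\label{eq:local}
v_t=Jv_s,\qquad\kappa=-\lam^2\mu,\qquad e:=\lam^2e_w=|v_s|^2+\lam^2|\mu|^2 .
\end{equation}

Let $\nabla$ be the Levi-Civita connection, $R$ its curvature, and $X_\xi$ the vector field $x\mapsto L_x\xi$. For sections $\zeta$ of $u^*TM$ and $\g$-valued maps $\eta$ put
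\[
D_s\zeta:=\nabla_s\zeta+\nabla_\zeta X_\Phi,\qquad D_s\eta:=\partial_s\eta+[\Phi,\eta],
\]
and define $D_t$ in the same way with $\Psi$. If $T$ is an invariant tensor field with arguments in $TM$ and $\g$, such as the metric, $J$, $L$, $\mu$ or $\beta$, then
\begin{equation}\label{eq:D}
\begin{gathered}
D_s(T\circ u)=\nabla_{v_s}T,\qquad D_t(T\circ u)=\nabla_{v_t}T,\\
D_sv_t-D_tv_s=L\kappa,\qquad[D_s,D_t]\zeta=R(v_s,v_t)\zeta+\nabla_\zeta X_\kappa .
\end{gathered}
\end{equation}
Indeed, these identities are gauge covariant, so it suffices to check them at a point in a gauge where $\Phi$ and $\Psi$ vanish at that point. There they reduce to the chain rule, the symmetry of $\nabla$, and the definition of $R$.

\begin{prop}[Energy action identity]\label{prop:en}
Let $K$ and $\de$ be as in the proof of Theorem \ref{thm:isoperi}. Consider a smooth vortex such that $u(s,\cdot)$ lies in $K$ and $\bar\ell(\G u(s,\cdot))<\de$, for all $s$ in an open interval. On this interval
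\[
\frac d{ds}\A\big((u,\Psi)(s,\cdot)\big)=-\int_0^1e(s,t)\,dt .
\]
\end{prop}

\begin{proof}
Locally in $s$, the loops $u(s,\cdot)$ satisfy \eqref{eq:near} with the same $q$. By Claim \ref{claim:formula} the action is then $\int_0^1\beta(v_t)\,dt$, with $\beta$ independent of $s$. By \eqref{eq:D}, Lemma \ref{le:key}\eqref{key:beta} and \eqref{eq:local},
\[
\partial_s\big(\beta(v_t)\big)-\partial_t\big(\beta(v_s)\big)=d\beta(v_s,v_t)+\beta(L\kappa)=-\om(v_s,Jv_s)+\lan\mu,\kappa\ran=-e .
\]
Integration over $t$ proves Proposition \ref{prop:en}.
\end{proof}

Under (H) the sets $K_r$ are compact for small $r$ and decrease to $\mu^{-1}(0)$. Moreover, $M^*$ is open by Lemma \ref{le:key}\eqref{key:tube}. Therefore
\begin{equation}\label{eq:Kr}
K_r\subseteq M^*\ \text{ for small }r,\qquad m_{K_r}\to m\ \text{ as }r\to0 .
\end{equation}
We write $E(s)$ for the integral of $e\,ds\,dt$ over $[s,\infty)\times S^1$.

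\begin{lemma}[Pointwise bound]\label{le:e}
Let $w$ be as in Theorem \ref{thm:decay} and smooth for $s>0$. Then $e(s,t)\le\frac{32}\pi E(s-\frac12)$ for all large $s$ and all $t$.
\end{lemma}

The proof uses the mean value inequality \cite[Lemma 4.3.2]{MS}: if $f\ge0$ is a $C^2$-function on the disk of radius $\rho$ about $0\in\R^2$, with $\Delta f\ge-Cf^2$ and $\int f<\frac\pi{8C}$, then $f(0)\le\frac8{\pi\rho^2}\int f$. The computation below is that of \cite[formula (90)]{GS} and \cite[Section 3.1]{Zi2}.

\begin{proof}[Proof of Lemma \ref{le:e}]
We show that $\Delta e\ge-Ce^2$ for some $C>0$. The lemma then follows by taking $\rho=\frac12$, since $E(s)\to0$.

Put $v:=v_s$ and $D^2:=D_s^2+D_t^2$. The constants in $O(\cdot)$ depend only on the compact closure of the image of $u$. The moment map identity gives
\begin{equation}\label{eq:Dmu}
D_s\mu=(JL)^*v=-L^*v_t,\qquad D_t\mu=L^*v .
\end{equation}
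Hence, by \eqref{eq:D} and \eqref{eq:local},
\begin{equation}\label{eq:D2mu}
D^2\mu=-L^*(D_sv_t-D_tv_s)+O(|v|^2)=\lam^2L^*L\mu+O(|v|^2).
\end{equation}
From $v_t=Jv_s$ we get $D_sv_s+D_tv_t=-JL\kappa+(\nabla_{Jv}J)v-(\nabla_vJ)Jv$, and so
\begin{align*}
D^2v&=D_s(D_sv_s+D_tv_t)-D_t(D_sv_t-D_tv_s)-[D_s,D_t]v_t\\
&=-JLD_s\kappa-LD_t\kappa+O\big(|\kappa||v|+|v|^3+|v||Dv|\big).
\end{align*}
We insert this in $\frac12\Delta|v|^2=|Dv|^2+\lan D^2v,v\ran$, use \eqref{eq:Dmu} and $\kappa=-\lam^2\mu$, and absorb the term $O(|v|^2|Dv|)$ by Young's inequality. With $Y:=\lam^2|\mu||v|^2+|v|^4$ the result is
\[
\tfrac12\Delta|v|^2\ge\lam^2|D\mu|^2+2\lam\lan d\lam\otimes\mu,D\mu\ran-O(Y).
\]
By \eqref{eq:D2mu},
\[
\tfrac12\Delta(\lam^2|\mu|^2)=\lam^2|D\mu|^2+4\lam\lan d\lam\otimes\mu,D\mu\ran+\tfrac12\Delta(\lam^2)|\mu|^2+\lam^4|L\mu|^2+O(Y).
\]
We add these, multiply by $2$, and discard the square $|2\lam D\mu+3\,d\lam\otimes\mu|^2$. Since
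\[
\Delta(\lam^2)-9|d\lam|^2=-\lam^4\big(|d(\lam^{-1})|^2+\Delta(\lam^{-2})\big)\ge-b_0\lam^4,
\]
we obtain $\Delta e\ge\lam^4\big(2|L\mu|^2-b_0|\mu|^2\big)-O(Y)$. Choose $b>0$ with $b_0<b<2m^2$. By Young's inequality there is a constant $C_1>0$ with
\[
\Delta e\ge\lam^4\big(2|L\mu|^2-b|\mu|^2\big)-C_1|v|^4 .
\]
By \eqref{eq:Kr} there is $r>0$ with $2m_{K_r}^2\ge b$. Where $|\mu|\le r$, the first term on the right is non-negative. Elsewhere it is at least $-br^{-2}\lam^4|\mu|^4$. Thus $\Delta e\ge-(C_1+br^{-2})e^2$, which proves Lemma \ref{le:e}.
\end{proof}

\subsection{Proof of optimal decay}\label{subsec:decay}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
We use the standard regularity theorem for vortices: over $s>0$, a solution of class $W^{1,p}_{\mathrm{loc}}$, $p>2$, is carried to a smooth one by a gauge transformation of class $W^{2,p}_{\mathrm{loc}}$ (see \cite{CGMS} and the proof of \cite[Proposition D.2]{Zi1}). Since $e_w$ is gauge invariant, we may assume that $w$ is smooth there.

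Let $0<\eps<4\pi$ and $c:=1/(4\pi-\eps)$. By \eqref{eq:Kr} we can choose $r>0$ such that $K:=K_r$ is a compact subset of $M^*$ and $m^2\le4\pi c\,m_K^2$. Let $\de$ be as in the proof of Theorem \ref{thm:isoperi}. By Lemma \ref{le:e}, $e(s,t)\to0$ uniformly as $s\to\infty$. Since $\lam\ge2\pi/m$, for large $s$ the loop $u(s,\cdot)$ lies in $K$ and $\bar\ell(\G u(s,\cdot))\le\|v_t(s,\cdot)\|_1<\de$. For such $s$ put $f(s):=\A((u,\Psi)(s,\cdot))$. Theorem \ref{thm:isoperi} with exponent $2$ gives
\[
|f(s)|\le c\|v_t\|_2^2+\frac{m^2}{4\pi m_K^2}\|\lam\mu\|_2^2\le c\int_0^1e(s,t)\,dt=-cE'(s).
\]
In particular $f(s)\to0$. By Proposition \ref{prop:en} we have $f'=E'$, and therefore $f=E$. So $E'\le-(4\pi-\eps)E$ for large $s$, and $E(s)=O(e^{-(4\pi-\eps)s})$. Lemma \ref{le:e} gives the same bound for $e=\lam^2e_w$ when $s$ is large. On the remaining compact part of $\{s\ge1\}$ the function $e$ is bounded. This proves Theorem \ref{thm:decay}.
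\end{proof}

\appendix
\section{Inequality for a one-form on a Euclidean space}\label{sec:euclid}

\begin{prop}\label{prop:euclid}
Let $N$ be a finite dimensional Euclidean space and $\alpha$ a smooth one-form defined near $0\in N$. Suppose that $\sigma:=(d\alpha)_0$ satisfies $|\sigma(h,h')|\le|h|\,|h'|$ for all $h,h'\in N$. Then for every $\theta>1$ there is a ball about $0$ in which all loops $z$ satisfy
\[
\Big|\int_z\alpha\Big|\le\frac\theta{4\pi}\|\dot z\|_1^2 .
\]
\end{prop}

\begin{proof}
We view $\alpha$ as a map to $N^*$ and write $\alpha=\alpha_1+\rho$, where $\alpha_1$ is the first order Taylor polynomial at $0$. On a small ball, $\rho$ is Lipschitz with constant $\frac{\theta-1}{4\pi}$. Let $z$ be a loop in this ball and $l:=\|\dot z\|_1$. Since $\int_0^1\dot z\,dt=0$,
\[
\Big|\int_z\rho\Big|=\Big|\int_0^1\big(\rho_{z(t)}-\rho_{z(0)}\big)\dot z(t)\,dt\Big|\le\frac{\theta-1}{4\pi}\,l^2 .
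\]
Let $\bar z$ be the mean of $z$. Since $d\alpha_1$ is the constant form $\sigma$, Stokes' theorem and Wirtinger's inequality $2\pi\|z-\bar z\|_2\le\|\dot z\|_2$ give
\[
\Big|\int_z\alpha_1\Big|=\frac12\Big|\int_0^1\sigma(z-\bar z,\dot z)\,dt\Big|\le\frac1{4\pi}\|\dot z\|_2^2 .
\]
This holds for all $C^1$-loops, and the left hand side is unchanged by reparametrization. For $\nu>0$, in the parameter $(l+\nu)^{-1}\int_0^t(|\dot z|+\nu)$ the loop has speed at most $l+\nu$. Letting $\nu\to0$ we get $|\int_z\alpha_1|\le l^2/4\pi$. Adding the two bounds proves Proposition \ref{prop:euclid}.
\end{proof}

\end{document}
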